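\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
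\DeclareMathOperator{\length}{length}

\begin{document}

\title[Superrigidity of weighted complete intersections]{Birational superrigidity and K-stability of Fano weighted complete intersections of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $C$ such that a smooth Fano weighted complete intersection of index $1$, dimension $n$ and multidegree $d_1\ge\dots\ge d_r$ is birationally superrigid and K-stable if $n\ge Cr$, or if $n\ge C^sd_s$ for some $s$. The weights are arbitrary, and the second condition allows any codimension. The same holds in the presence of mild hypersurface singularities. If $X$ is smooth and $|-K_X|$ is base point free, then $n\ge 10r$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{birational superrigidity} and the \emph{K-stability} of complete intersections in weighted projective spaces. Pukhlikov \cite[Conjecture 1]{P4} conjectured that every smooth Fano weighted complete intersection of index one and dimension at least $5$ is birationally superrigid. In ordinary projective space this is known for hypersurfaces \cite{dF} and for general members of most families \cite{P4}. For arbitrary smooth members in higher codimension, there is the following theorem of Zhuang.

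\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Z}}]\label{thm:Z}
A smooth Fano complete intersection $X\subseteq\bP^{n+r}$ of index $1$ and dimension $n\ge10r$ is birationally superrigid and K-stable.
\end{thm}

It has been extended to projectively normal Fano manifolds \cite{S2} and, for fixed $r$ and large $n$, to singular complete intersections \cite{LZ}. With nontrivial weights, the results in higher dimension that we know of treat particular kinds of covers, such as double spaces and double quadrics \cite{P1}, triple spaces \cite{C1}, double cubics and quartics \cite{C2}, and \emph{general} iterated double covers \cite{P3}.

The proof of Theorem \ref{thm:Z} cuts $X$ by hyperplanes, and it rests on a multiplicity bound along subvarieties of dimension at least $2r$. In a weighted projective space neither tool need be available. For instance, a smooth
\[
X_{6,\dots,6}\subseteq\bP(1^{r+1},2^r,3^r)
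\]
has index one and dimension $2r$, and $|-K_X|$ has a base locus of dimension at least $r-1$. Our purpose is to give a method that allows both arbitrary weights and large codimension.

\begin{thm}\label{thm:smooth}
There is an absolute constant $C$ with the following property. Let $X$ be a smooth Fano weighted complete intersection of index $1$, dimension $n$ and multidegree $d_1\ge\dots\ge d_r$. Assume one of the following:
\begin{enumerate}
\item $n\ge Cr$;
\item $n\ge C^sd_s$ for some $1\le s\le r$;
\item $n\ge 10r$ and $|-K_X|$ is base point free.
\end{enumerate}
Then $X$ is birationally superrigid and K-stable.
\end{thm}

Our conventions on weighted complete intersections are in Section \ref{sec:wci}. Case (3) contains Theorem \ref{thm:Z} and is a short adaptation of its proof. The work lies in (1) and (2), which have the following consequence.

\begin{cor}
For each $m$, all smooth Fano weighted complete intersections of index $1$ and sufficiently large dimension that have codimension at most $m$, or that have at most $m$ equations of degree greater than $m$, are birationally superrigid and K-stable.
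\end{cor}

This includes the varieties $X_{6,\dots,6}$ above for $r\gg0$. Singularities can be allowed as well.

\begin{thm}\label{thm:singular}
The constant $C$ can be chosen so that the following also holds. Let $X$ be a weighted complete intersection of index $1$ that satisfies $(1)$ or $(2)$ of Theorem \ref{thm:smooth}. Assume that $X$ has only hypersurface singularities, that $\dim\Sing X\le n/C$, and that every divisor with center in $\Sing X$ has log discrepancy at least $C$. Then $X$ is birationally superrigid and K-stable.
\end{thm}

For example, this applies to all nodal intersections of $n$ quadrics in $\bP^{2n}$ for $n\gg0$.

These results fall short of Pukhlikov's conjecture in two ways. The constant $C$ is effective but enormous, so (1) and (2) say nothing in small dimension. Moreover, even for $n\gg0$ they miss the multidegrees with $r>n/C$ and $d_s>n/C^s$ for every $s$.

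To state the key estimate, let $A(v)$ be the log discrepancy of a divisorial valuation $v$. In Definition \ref{defn:w} we introduce its \emph{top weight} $w(v)\le A(v)$. For a weighted blowup, $A(v)$ is the sum of the weights and $w(v)$ is the largest one.

\begin{thm}\label{thm:estimate}
For every $\epsilon>0$ the following holds if $C$ is large enough. Let $X$ be a klt weighted complete intersection of index $1$ with $\dim\Sing X\le n/C$ that satisfies $(1)$ or $(2)$ of Theorem \ref{thm:smooth}. Let $D\sim_\bQ-K_X$ be effective. Then there is a closed subset $\Sigma\supseteq\Sing X$ of dimension at most $\epsilon n$ such that
\[
v(D)\le(1+\epsilon)\,w(v)+\epsilon A(v)
\]
for every divisorial valuation $v$ centered at a closed point outside $\Sigma$.
\end{thm}

Thus if $v(D)$ is close to $A(v)$, a single weight accounts for almost all of $A(v)$. The other weights are then so small that the multiplier ideal of $\frac32D$ has a larger colength than Nadel vanishing permits, provided that its zero locus has large codimension. We obtain the latter from a Lefschetz type argument.

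The use of colengths of multiplier ideals is the main idea of \cite{Z}. Theorem \ref{thm:estimate} comes from a B\'ezout inequality for ideals of derivatives, modeled on the zero estimates of \cite{Ph} and the product theorem of \cite{Fa}. The new point is that a derivative costs only about $\max\{d_1,\sqrt n\}$ in degree, although the ramification divisor of a projection has degree about $n$. A few equations of large degree can be discarded by passing to polar loci, in the spirit of the cone method of \cite[Proposition 5]{P2}.

Section \ref{sec:prelim} fixes notation and bounds the degrees and weights. Section \ref{sec:multiplier} studies multiplier ideals, and Section \ref{sec:derivative} proves Theorem \ref{thm:estimate}. Theorems \ref{thm:smooth} and \ref{thm:singular} are deduced in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

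The ground field is $\bC$, and singularities of pairs are as in \cite{K}. Divisorial valuations are of the form $v=\ord_E$. We write $\lct_x(\fa)$ for the log canonical threshold of an ideal at $x$, and $e(\fa;\cO)$ for the Hilbert--Samuel multiplicity. The multiplier ideal $\cJ(X,D)$ vanishes exactly on the non-klt locus, and $v(\cJ(X,D))>v(D)-A(v)$ for all $v$. We use Nadel vanishing and inversion of adjunction as in \cite[Chapter 9]{L}. In particular, on a smooth variety, restriction to a smooth subvariety does not increase log canonical thresholds.

\begin{thm}\label{thm:local}
Let $\fa$ be an $\fm_x$-primary ideal on a smooth variety of dimension $p$.
\begin{enumerate}
\item \cite[Theorems 0.1 and 1.1]{dFEM} Both $e(\fa;\cO_x)$ and $p!\cdot\length(\cO_x/\fa)$ are at least $(p/\lct_x\fa)^p$.
\item \cite[Lemma 3.4 and the proof of Lemma A.5]{Z} If $0<\theta<1$ and $\lct_x\fa<1/\theta$, then $\length(\cO_x/\fa)\ge2^{\lfloor\theta p\rfloor}$.
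\end{enumerate}
\end{thm}

\begin{defn}\label{defn:w}
Let $v=\ord_E$ be centered at a smooth closed point $x\in X$, where $E$ is a smooth prime divisor on a smooth model $X'$. A vector field regular at $x$ is a rational section of $T_{X'}(-\log E)$. The \emph{top weight} $w(v)$ is the largest order of pole along $E$ of such a vector field.
\end{defn}

Logarithmic vector fields do not decrease $v$. Hence
\begin{equation}\label{eq:derivative}
v(\partial g)\ge v(g)-w(v)
\end{equation}
for all functions $g$ and vector fields $\partial$ regular at $x$. In particular $w(v)>0$. The vector fields with a pole of order less than $w(v)$ form a proper submodule containing $\fm_xT_X$. So for general local coordinates $z_1,\dots,z_n$, the field $\partial/\partial z_1$ has a pole of order $w(v)$. Contracting it with $dz_1\wedge\dots\wedge dz_n$ gives
\begin{equation}\label{eq:form}
\ord_E(dz_2\wedge\dots\wedge dz_n)=A(v)-w(v)\quad\text{in }\Omega^{n-1}_{X'}(\log E).
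\end{equation}
In particular $w(v)\le A(v)$.

\subsection{Weighted complete intersections}\label{sec:wci}

Let $R=\bC[x_0,\dots,x_N]/(f_1,\dots,f_r)$, where $\deg x_i=a_i\ge1$ and the $f_j$ form a homogeneous regular sequence of degrees $d_1\ge\dots\ge d_r$. We call $X=\Proj R$ a \emph{weighted complete intersection} if $\bC^*$ acts freely on $\Spec R\setminus\{0\}$. This holds for every smooth well formed weighted complete intersection in the usual sense \cite[Section 2]{PS}. After eliminating variables, we assume that no $f_j$ has a linear term.

We put $n=N-r$ and $\sigma=\dim\Sing X$, with $\sigma=-1$ if $X$ is smooth. The sheaf $H=\cO_X(1)$ is an ample line bundle, and $R$ is its section ring. \emph{Index one} means that $\sum a_i=\sum d_j+1$, so that $-K_X=H$. If $n-\sigma\ge4$, then $R$ is factorial by \cite[XI, 3.14]{G}, so $X$ is factorial of Picard number one. On the smooth locus of $X$ there are exact sequences of vector bundles
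\begin{equation}\label{eq:euler}
0\to\cT\to\bigoplus\cO(a_i)\to\bigoplus\cO(d_j)\to0,\qquad 0\to\cO\to\cT\to T_X\to0.
\end{equation}
Let $\widetilde X\subseteq\bP^N$ be defined by the forms $f_j(y_0^{a_0},\dots,y_N^{a_N})$. It may be very singular. It has a finite surjection $\pi\colon\widetilde X\to X$, and $\pi^*H$ is the hyperplane class, which we again denote by $H$.

\emph{From now on, $X$ is a klt weighted complete intersection of index one with $n\ge10$.} For an integer $\tau\ge1$, let
\[
\delta(\tau)=\dim\big(\Spec R\cap\{x_i=0\text{ whenever }a_i\le\tau\}\big).
\]

\begin{lem}\label{lem:numerics}
We have $r\le n+1$ and $\sum d_j\le500n$. For every integer $\tau_0\ge2$,
\[
\sum_{\tau>\tau_0}\delta(\tau)\le\frac{\sum d_j}{\log\tau_0}.
\]
\end{lem}

\begin{proof}
The cone $\Spec R$ is klt \cite[Lemma 3.1]{K}, so $(\bA^{N+1},(f_1,\dots,f_r)^r)$ is lc by \cite[Theorem 1.1]{EM}. Blowing up the origin gives $N+1\ge2r$, that is, $r\le n+1$ (compare \cite{CCC}).

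Suppose that $\delta=\delta(\tau)\ge1$. Let $F\subseteq X$ be a component of dimension $\delta-1$ of the corresponding projective set, and let $I$ index the coordinates that do not vanish identically on $F$. Then $a_i>\tau$ for $i\in I$. The preimage of $F$ in the coordinate subspace $\bP^{|I|-1}\subseteq\bP^N$ has degree
\[
\prod_{i\in I}a_i\cdot(H^{\delta-1}\cdot F)\ge\tau^{|I|}.
\]
It is a union of components of codimension $|I|-\delta$ of the zero set of forms of degrees $d_1\ge\dots\ge d_r$. By B\'ezout's theorem, applied to general triangular combinations of these forms, its degree is at most $d_1\cdots d_{|I|-\delta}$. Therefore
\[
\delta(\tau)\log\tau\le\sum_j\max\{0,\log(d_j/\tau)\}.
\]
As $\sum_{\tau=1}^d\log(d/\tau)\le d$, summation over $\tau>\tau_0$ gives the last assertion.

An equation of degree at most $2\tau$ has no monomial involving only variables of weight greater than $\tau$. Hence $\#\{i:a_i>\tau\}\le\delta(\tau)+\#\{j:d_j>2\tau\}$. Summing over $\tau>55$ and using $\log55>4$, we get
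\[
\sum d_j<\sum a_i\le56(N+1)+\tfrac34\sum d_j.
\]
So $\sum d_j\le448(n+1)\le500n$.
\end{proof}

\subsection{Birational superrigidity and K-stability}

We only need the following two criteria.

\begin{thm}\label{thm:criteria}
Let $X$ be a terminal $\bQ$-factorial Fano variety of Picard number one.
\begin{enumerate}
\item \cite[Theorem 1.26]{CS} If $X$ is not birationally superrigid, then there are a movable linear system $\cM\subseteq|-\ell K_X|$ and an exceptional divisorial valuation $v$ with $\frac1\ell v(\cM)>A(v)-1$.
\item \cite[Theorem 1.2]{SZ} If $X$ is birationally superrigid and $(X,\frac12D)$ is klt for every effective $D\sim_\bQ-K_X$, then $X$ is K-stable.
\end{enumerate}
\end{thm}

\section{Colengths of multiplier ideals}\label{sec:multiplier}

In this section $D\sim_\bQ H$ is an effective divisor, $0<t<2$ is rational, $\cJ=\cJ(X,tD)$, and $Z$ is the subscheme defined by $\cJ$. We first bound the dimension of $Z$.

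\begin{lem}\label{lem:half}
If all coefficients of $D$ are at most $\frac12$, then $\dim Z\le\frac12(n+\sigma+1)$.
\end{lem}

\begin{proof}
Cut $X$ by $\sigma+1$ general members of a high multiple of $H$. The result is a smooth weighted complete intersection $Y$, whose degrees we again call $d_j$. Let $Z'$ be defined by $\cJ(Y,tD|_Y)$. It contains the set $Z\cap Y$ and has codimension $c\ge2$. It suffices to show that $k=\dim Z'$ is at most $c$. Suppose that $k>c$.

The class $c_1(H)^k\in H^k(Y,\Omega_Y^k)$ has nonzero pullback to a resolution of a $k$-dimensional component of $Z'$. So $H^k(Z',\Omega^k_Y|_{Z'})\ne0$. By \eqref{eq:euler} for $Y$, the bundle $\wedge^c\cT\otimes\omega_Y$ surjects onto $\wedge^cT_Y\otimes\omega_Y=\Omega_Y^k$. As $H^k(Z',-)$ is right exact, we get
\[
H^k(Z',\wedge^c\cT\otimes\omega_Y|_{Z'})\ne0.
\]
The first sequence of \eqref{eq:euler} gives a resolution $0\to\wedge^c\cT\to F^0\to\dots\to F^c\to0$ with
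\[
F^p=\wedge^{c-p}\Big(\bigoplus\cO(a_i)\Big)\otimes\Sym^p\Big(\bigoplus\cO(d_j)\Big),
\]
and it stays exact on $Z'$. Hence $H^{k-p}(Z',F^p\otimes\omega_Y|_{Z'})\ne0$ for some $p\le c<k$. But $F^p$ is a sum of line bundles $\cO(\ell)$ with $\ell\ge c>t$. For such $\ell$, Kodaira and Nadel vanishing give $H^i(Z',\omega_Y(\ell)|_{Z'})=0$ for all $i>0$. This is a contradiction.
\end{proof}

\begin{defn}
For an ideal $\fa$ and a closed point $x$, let $\lambda_k(\fa,x)$ be the minimum of $\length\cO_x/(\fa+(h_1,\dots,h_k))$ over all $h_1,\dots,h_k\in\fm_x$.
\end{defn}

By semicontinuity the minimum is attained by general $h_i$. The next bound replaces the hyperplane sections in \cite{Z}. Interpolation statements for isolated components, like the one in its proof, go back to \cite{CP}.

\begin{prop}\label{prop:colength}
Suppose that $\dim Z\le k<n$ with $k\ge0$, and let $\tau_0\ge2$ be an integer. Then for every $x\in X$,
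\[
\lambda_k(\cJ,x)\le\binom{2n+2+\ell}{\ell},\qquad\text{where }\ell=(k+1)(\tau_0+1)+\Big\lfloor\frac{500n}{\log\tau_0}\Big\rfloor.
\]
If $|H|$ is base point free, then $\lambda_k(\cJ,x)\le\binom{N+1}{k+1}$.
\end{prop}

\begin{proof}
We may assume that $x\in Z$. Let $R_Z$ be the quotient of $R$ by the saturated ideal of $Z$, and let $\hat x\in\Spec R_Z$ lie over $x$. For $0\le i\le k$, let $\tau(i)$ be the least $\tau\ge1$ with $\delta(\tau)\le i$. Let $h_i$ be a general linear combination of the functions $x_j-x_j(\hat x)$ with $a_j\le\tau(i)$.

The common zero set of these functions on $\Spec R$ is a fiber of an equivariant projection whose central fiber has dimension $\delta(\tau(i))$. So it has dimension at most $i$. Cutting $\Spec R_Z$ by $h_k,\dots,h_0$ in this order therefore leaves a finite set. By Lemma \ref{lem:numerics},
\[
\sum_i\tau(i)\le(k+1)(\tau_0+1)+\sum_{\tau>\tau_0}\delta(\tau)\le\ell.
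\]

Since $t<2$, Nadel vanishing shows that $\cJ(j)$ and $\cO_X(j)$ have no higher cohomology for $j\ge1$. So the local cohomology of $R_Z$ at the vertex vanishes in positive degrees. Adjoin a variable $u$ of degree one. The local cohomology of $R_Z[u]$ then vanishes in degrees $\ge0$. In other words, for $j\ge0$ the sheaf $\cO(j)$ on $\overline Z=\Proj R_Z[u]$ has no higher cohomology, and its space of sections is $R_Z[u]_j$.

Homogenize $h_i$ to degree $\tau(i)$, and let $K^\bullet$ be the sheafified Koszul complex of $h_0,\dots,h_k$, twisted so that $K^0=\cO_{\overline Z}(\ell)$. Its terms have no higher cohomology, so its hypercohomology $\mathbb H^0(K^\bullet)$ is the degree $\ell$ part of $R_Z[u]/(h_0,\dots,h_k)$. The point $\hat x\in\{u\ne0\}$ is isolated in the support of the cohomology sheaves of $K^\bullet$. Hence $\cO_{\Spec R_Z,\hat x}/(h_0,\dots,h_k)$ is a direct summand of $\mathbb H^0(K^\bullet)$. Its length is thus at most $\binom{N+1+\ell}{\ell}$, and $N+1\le2n+2$.

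If $|H|$ is base point free, then $\delta(1)=0$ and the $h_i$ are independent forms of degree one. We may then twist by $k+1$ instead of $\ell$ and eliminate $k+1$ variables. This gives the bound $\binom{N+1}{k+1}$.

Finally, near $\hat x$ the cone $\Spec R$ is $X\times\bC^*$. A general perturbation of $h_0$ in $\fm_{\hat x}$ does not increase the length, and it makes $\{h_0=0\}$ \'etale over $X$ at $\hat x$. So $\lambda_k(\cJ,x)$ satisfies the same bounds.
\end{proof}

The following local lemma compares colengths with the top weight.

\begin{lem}\label{lem:weights}
Let $v$ be a divisorial valuation centered at a smooth closed point $x\in X$, and let $\fa$ be a nonzero ideal. Let $\kappa\ge1$ and $0<k<n-1$ be integers with $\lambda_k(\fa,x)<(\kappa+1)^{n-k-1}$. Then
\[
v(\fa)\le\kappa\,(A(v)-w(v)).
\]
\end{lem}

\begin{proof}
We may assume that $v(\fa)>0$, and we may enlarge $\fa$ to the $\fm_x$-primary ideal $\{g:v(g)\ge v(\fa)\}$. Put $p=n-k$ and $\lambda=\lambda_k(\fa,x)$. Choose general local coordinates $z_1,\dots,z_n$. Then $\cO_x/\fa=\bC[z]/\fa'$ with $\fa'=\fa\cap\bC[z]$, and this module is generated by $\lambda$ elements over $\bC[z_{p+1},\dots,z_n]$.

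Let $\cO_0$ be the discrete valuation ring of $v$ on $\bC(z_{p+1},\dots,z_n)$. The $\cO_0$-module $\cO_0[z_1,\dots,z_p]/(\fa')$ is generated by $\lambda$ elements, and hence so is each of its submodules. Consider the submodule spanned by the $(\kappa+1)^{p-1}>\lambda$ monomials in $z_2,\dots,z_p$ of degree at most $\kappa$ in each variable. By Nakayama's lemma, one of these monomials is redundant. We obtain a polynomial $F\in\cO_0[z_2,\dots,z_p]$ of degree at most $\kappa$ in each variable, with one coefficient equal to $1$, that lies in $(\fa')$. In particular $v(F)\ge v(\fa)$.

Choose a smooth variety $B$, birational over $\bA^k$, on which $v$ has a center and the coefficients of $F$ are regular. Put $P=B\times\bA^{p-1}$. A nonzero polynomial of degree at most $\kappa$ in each variable has threshold at least $1/\kappa$ at every point, as one sees by translating and degenerating it to a monomial. Applying this on the fibers over $B$, we see that $(P,\frac1\kappa\operatorname{div}F)$ is lc.

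Now $\eta=dz_2\wedge\dots\wedge dz_n$ is a regular top form on $P$. So $\eta^{\otimes\kappa}/F$ is a regular logarithmic pluriform on a log resolution of $(P,\operatorname{div}F)$. The valuation $v=\ord_E$ has a center on this resolution, and logarithmic forms pull back to logarithmic forms at the generic point of $E$. By \eqref{eq:form} we conclude that $\kappa(A(v)-w(v))\ge v(F)$.
\end{proof}

\begin{cor}\label{cor:kappa}
There is an absolute constant $\kappa\ge1$ with the following property. Suppose that $n\ge12$, that $\sigma+1\le n/4$, and that all coefficients of $D$ are at most $\frac12$. Then every divisorial valuation $v$ centered at a smooth closed point satisfies
\[
\tfrac32v(D)-A(v)\le\kappa\,(A(v)-w(v)).
\]
\end{cor}

\begin{proof}
Take $t=\frac32$ and $k=\lfloor2n/3\rfloor$. Then $\dim Z\le k$ by Lemma \ref{lem:half}. Proposition \ref{prop:colength} with $\tau_0=3$ gives $\lambda_k(\cJ,x)\le2^{507n}$. Since $n-k-1\ge n/4$, Lemma \ref{lem:weights} applies to $\cJ$ with $\kappa=2^{2100}$.
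\end{proof}

The second consequence removes exceptional sets of small dimension. It follows the argument of \cite{Z}; for singular points compare \cite{LZ}.

\begin{cor}\label{cor:small}
Let $0<t_0<t_1\le2$. There are $\gamma>0$ and $n_0$, depending only on $t_0$ and $t_1$, with the following property. Suppose that $n\ge n_0$, that $X$ has only hypersurface singularities, and that $(X,t_1D)$ is lc outside a closed set of dimension at most $\gamma n$. Then $(X,t_0D)$ is klt.
\end{cor}

\begin{proof}
Fix a rational $t\in(t_0,t_1)$. Put $\theta=1-t_0/t$ and $k=\lfloor\gamma n\rfloor$, with $\gamma\le\frac12$ to be chosen. Then $\dim Z\le k$.

Suppose that $t_0v(D)\ge A(v)$ for some $v$, and let $x$ be a point of its center. Then $v(\cJ)>(t/t_0-1)A(v)$, so $(X,\cJ^{1/\theta-1})$ is not lc at $x$. Write $X$ near $x$ as a hypersurface in a smooth variety $P$, and let $\fa\subseteq\cO_P$ be the preimage of $\cJ$. By adjunction $(P,X+\fa^{1/\theta-1})$ is not lc at $x$. Since $\fa$ contains the equation of $X$, we get $\lct_x\fa<1/\theta$. Restricting $\fa$ to a general smooth germ of codimension $k$ and using Theorem \ref{thm:local}(2), we find
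\[
\lambda_k(\cJ,x)=\lambda_k(\fa,x)\ge2^{\lfloor\theta n/2\rfloor}.
\]
In Proposition \ref{prop:colength}, we can make $\ell/n$ as small as we like by choosing first $\tau_0$ large, then $\gamma$ small and $n_0$ large. We then have $\binom{2n+2+\ell}{\ell}<2^{\lfloor\theta n/2\rfloor}$, a contradiction.
\end{proof}

\section{Ideals of derivatives}\label{sec:derivative}

In this section we prove Theorem \ref{thm:estimate}. Put $b_j=d_j-1$ and $V=\bigoplus_iH^0(\bP^N,\cO(a_i-1))$. Over the smooth locus of $X$, the sequences \eqref{eq:euler} give surjections of bundles on $\widetilde X$
\[
V\otimes\cO\to\bigoplus\cO(a_i-1)\to\bigoplus\cO(b_j).
\]
The kernel $\cK$ of the composition has rank at least $n+1$ and surjects onto $\pi^*T_X(-1)$.

Let $0\neq g\in H^0(X,\cO(\ell))$. Suppose that $g$ has generic multiplicity $m$ along a subvariety of the smooth locus. Then its Taylor term of order $m$ is a nonzero section of $\Sym^m\Omega_X(\ell)$ on that subvariety. On the preimage in $\widetilde X$ it gives a section of $\Sym^m\cK^*(\ell-m)$, which we call the \emph{leading form} of $g$. We begin with a variant of the multiplicity bound of \cite[Proposition 5]{P2} and \cite[Proposition 2.1]{S1}.

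\begin{lem}\label{lem:mult}
Let $D\sim_\bQ H$ be effective, and let $W\subseteq X$ be a closed subvariety of dimension $k$ disjoint from $\Sing X$.
\begin{enumerate}
\item If $k>r$, then $\mult_WD\le1$.
\item Let $0<\epsilon\le1$ and $\beta=\epsilon/16000$. If $n\ge1/\beta$ and $k\ge(1-2\beta)n$, then $\mult_WD\le1+\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell D=\operatorname{div}g$ and $m=\mult_Wg$. We may assume that $m>0$. Let $\widetilde W$ be a $k$-dimensional component of $\pi^{-1}(W)$. Let $P\subseteq\widetilde W\times\bP(V)$ be the bundle of lines in $\cK|_{\widetilde W}$, say of relative dimension $\rho$, and let $\xi$ be the hyperplane class of $\bP(V)$. The Segre class of $\cK$ is $\prod(1+b_iH)$. So on $P$ we have
\[
\xi^{\rho+j}H^{k-j}=S_j\deg\widetilde W,
\]
where $S_j$ is the $j$-th elementary symmetric function of $b_1,\dots,b_r$. The leading form of $g$ defines an effective divisor on $P$ of class $m\xi+(\ell-m)H$. As $\xi$ and $H$ are nef,
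\[
mS_j+(\ell-m)S_{j-1}\ge0\qquad(1\le j\le k).
\]
If $k>r$, take $j=r+1$ to get $m\le\ell$. This proves (1), and in (2) we may assume that $k\le r$. Taking $j=k$ and using Newton's inequalities and Lemma \ref{lem:numerics}, we get
\[
1-\frac\ell m\le\frac{S_k}{S_{k-1}}\le\frac{r-k+1}{k}\cdot\frac{S_1}{r}\le\frac{(2\beta n+2)\,500n}{(n/2)^2}\le\frac\epsilon2.
\]
Hence $m\le(1+\epsilon)\ell$.
\end{proof}

We need one fact from Schubert calculus.

\begin{lem}\label{lem:schubert}
Let $\Lambda_0\subseteq V$ be a subspace, let $G$ be the Grassmannian of subspaces of complementary dimension, and let $G^\circ\subseteq G$ be the affine space of complements of $\Lambda_0$. Let $\Theta\subseteq G$ be the closure of an affine subspace of $G^\circ$ of codimension $j$. Then the coefficients of $[\Theta]$ in the Schubert basis lie between $0$ and $2^j$.
\end{lem}

\begin{proof}
By Kleiman's transversality theorem, each coefficient is the number of points of $\Theta\cap\Omega\cap G^\circ$, where $\Omega$ is a $j$-dimensional Schubert variety of a general flag. So it suffices to show that $\Omega\cap G^\circ$ has degree at most $2^j$.

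One member $F$ of the flag is complementary to $\Lambda_0$. Thus $G^\circ=\Hom(F,\Lambda_0)$, and the flag is determined by a flag in $F$ and a flag in $\Lambda_0$. The product of the two corresponding Borel subgroups preserves $\Omega$. By Gaussian elimination it has finitely many orbits on $\Hom(F,\Lambda_0)$. So $\Omega\cap G^\circ$ has a dense orbit, say that of $\phi$. It is therefore the closure of the image of the quadratic map $(u_1,u_2)\mapsto u_2\phi u_1$, defined on the vector space of pairs of triangular matrices. The preimage of a general linear section of codimension $j$ is cut out by $j$ quadrics, so it has at most $2^j$ components.
\end{proof}

On the smooth locus of $X$, let $\fq_m(g)$ be the ideal generated by the derivatives of $g$ of order at most $m$. It vanishes exactly where $\mult_xg>m$.

\begin{prop}\label{prop:bezout}
There is an absolute constant $C_0>1$ with the following property. Let $0\ne g\in H^0(X,\cO(\ell))$, let $\fq=\fq_m(g)$, and let $B$ be the union of $\Sing X$ and the zero set of $\fq$. Let $Q\ge\sqrt n$, and suppose that $\nu=\#\{j:b_j\ge Q\}$ is less than $r$. Let $c\ge1$ be an integer with
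\[
\dim B\le n-c,\qquad(\nu+1)c<n-\sigma.
\]
Then every closed subvariety $W\subseteq B$ of dimension $\nu c$ that is disjoint from $\Sing X$ contains a point $x$ with
\[
\lct_x\fq\ge\frac{c}{C_0^{n/c}(\ell+mQ)}.
\]
\end{prop}

\begin{proof}
Put $k=\nu c$ and $q=r-\nu$. Let $\widetilde W$ be a $k$-dimensional component of $\pi^{-1}(W)$, and let $\widetilde B=\pi^{-1}(B)$.

\emph{Step 1: cutting by a cone.} Let $\Gamma\subseteq\bP^N$ be the cone over $\widetilde W$ with a general vertex of dimension $r+c-1$. It has codimension $n-k-c$ and degree at most $\deg\widetilde W$. A point $y\notin\widetilde W$ lies on $\Gamma$ only if the vertex meets the cone over $\widetilde W$ with vertex $y$. This imposes $n-k-c$ conditions on the vertex. So away from $\widetilde W$, the cone $\Gamma$ meets $\widetilde X$, $\widetilde B$ and $\pi^{-1}(\Sing X)$ properly.

It follows that $X_1=(\widetilde X\cap\Gamma)_{\rm red}$ has pure dimension $k+c$, contains $\widetilde W$, and lies over the smooth locus of $X$. Moreover $\dim(X_1\cap\widetilde B)\le k$, and by Lemma \ref{lem:numerics}
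\begin{equation}\label{eq:degX1}
\deg X_1\le d_1\cdots d_r\deg\widetilde W\le\exp(500n)\deg\widetilde W.
\end{equation}

\emph{Step 2: passing to a polar locus.} Let $\cK'\supseteq\cK$ be the kernel of $V\otimes\cO\to\bigoplus_{j>\nu}\cO(b_j)$. Choose general subspaces $\Lambda_0\subseteq\Lambda\subseteq V$ of dimensions $q$ and $q+c$. Put
\[
X_1^\circ=\{y\in X_1:\cK'_y\cap\Lambda_0=0\},\qquad Y=\{y\in X_1^\circ:\cK'_y\cap\Lambda\subseteq\cK_y\},
\]
with their reduced structures. On the variety of flags $\cK_y\subseteq\cK'_y$ in $V$, these two conditions define a dense open subset of the Schubert variety $\{\dim(\cK_y\cap\Lambda)\ge c\}$, which has codimension $\nu c=k$. By Kleiman's theorem, $Y$ has pure dimension $c$ and $Y\cap\widetilde B$ is finite. By the same theorem and the Porteous formula \cite[Theorem 14.4]{Fu}, the set $S=Y\cap\widetilde W$ satisfies
\begin{equation}\label{eq:S}
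\#S=s_{(c^\nu)}(b_1,\dots,b_r)\deg\widetilde W\ge(b_1\cdots b_\nu)^c\deg\widetilde W.
\end{equation}
Here $s_\mu$ denotes the Schur polynomial of a partition $\mu$.

We claim that for all but finitely many $y\in Y$, the leading form of $g$ at the point $y$ is not identically zero on the $c$-plane $\cK_y\cap\Lambda$. Indeed, the $c$-planes of $\cK_y$ on which a given nonzero form vanishes have codimension at least $c$, because each vector of a basis must be a zero of the form. The stabilizer of the flag $\cK_y\subseteq\cK'_y$ acts transitively on all $c$-planes of $\cK_y$. So the pairs $(\Lambda_0,\Lambda)$ for which a given $y$ lies in $Y$ and violates the claim have codimension at least $k+c=\dim X_1$. The claim follows.

\emph{Step 3: the degrees of a frame.} Write $\Lambda=\Lambda_1\oplus\Lambda_0$. For $y\in X_1^\circ$, the space $\cK'_y\cap\Lambda$ is the graph of a map $\Phi(y)\in\Hom(\Lambda_1,\Lambda_0)=\bA^{qc}$. Let $\overline X_1\subseteq X_1\times\bP^{qc}$ be the closure of the graph of $\Phi$, let $\overline Y$ be the closure of $Y$ in it, and let $U$ be the hyperplane class of $\bP^{qc}$. We claim that
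\begin{equation}\label{eq:U}
\overline X_1\cdot H^{k+c-j}U^j\le C_1^n(4Q)^j\deg X_1\qquad(0\le j\le k+c)
\end{equation}
for an absolute constant $C_1$.

The left side counts the points of a general $j$-dimensional linear section of $X_1^\circ$ that $\Phi$ sends into a general affine subspace of codimension $j$. The map $\Phi$ is the morphism $y\mapsto\cK'_y\in G$ followed by an affine linear surjection $G^\circ\to\bA^{qc}$. So these are isolated points of the preimage of a variety $\Theta$ as in Lemma \ref{lem:schubert}. Since $G$ is homogeneous, their number is at most the intersection number with $[\Theta]$ (see \cite[Theorem 12.2]{Fu}). The universal quotient bundle pulls back to $\bigoplus_{i>\nu}\cO(b_i)$. Thus the left side of \eqref{eq:U} is at most
\[
2^j\sum_{|\mu|=j}s_\mu(b_{\nu+1},\dots,b_r)\cdot\deg X_1.
\]
For $i>\nu$ put $z_i=b_i/(2Q)$. Then $z_i\le\frac12$ and $\sum z_i\le250\sqrt n$. By Schur's identity \cite[I.5, Example 4]{M},
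\[
\sum_\mu s_\mu(z)=\prod_i\frac1{1-z_i}\prod_{i<i'}\frac1{1-z_iz_{i'}}\le\exp\Big(2\sum z_i+\big(\sum z_i\big)^2\Big)\le C_1^n.
\]
This proves \eqref{eq:U}.

For $a\in\Lambda_1$, the section $a+\Phi(y)a$ of $\cK'$ extends to a section $\xi_a$ of $\cK'(U)$ on $\overline X_1$. Let $a$ run through a basis, and take the images of $\xi_a$ in $\cO(b_jH+U)$ for $j\le\nu$. These $k$ sections cut out $Y$ in $X_1^\circ$. Intersect with them one at a time, keeping only those components that contain a component of $Y$. As $H$ and $U$ are nef, \eqref{eq:U} gives, for $L=\ell H+mU$,
\[
\overline Y\cdot L^c\le\overline X_1\cdot\prod_{j\le\nu}(b_jH+U)^c\cdot L^c\le C_1^n\prod_{j\le\nu}(b_j+4Q)^c\,(\ell+4mQ)^c\deg X_1.
\]
We have $b_j+4Q\le5b_j$ for $j\le\nu$, and $k+c\le n$. So by \eqref{eq:degX1} and \eqref{eq:S},
\begin{equation}\label{eq:upper}
\overline Y\cdot L^c\le\#S\cdot C_0^n(\ell+mQ)^c,\qquad\text{where }C_0=5C_1\exp(500).
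\end{equation}

\emph{Step 4: the zero estimate.} We claim that every irreducible closed subvariety $T\subseteq\overline Y$ satisfies
\begin{equation}\label{eq:zero}
\sum_{y\in S\cap T}e(\fq;\cO_{T,y})\le T\cdot L^{\dim T}.
\end{equation}
The multiplicities are defined because $Y\cap\widetilde B$ is finite. The inequality is clear if $T$ is a point or misses $S$, and we argue by induction on $\dim T$.

In the remaining case, a general point of $T$ lies in $Y\setminus\widetilde B$ and satisfies the claim of Step 2. So the generic multiplicity $m'$ of $g$ along the image of $T$ in $X$ is at most $m$. On $\overline Y$ the sections $\xi_a$ take values in $\cK(U)$. Evaluating the leading form of $g$ on a general $\xi_a$ gives a nonzero section $h$ of $(\ell-m')H+m'U$ on $T$.

At each $y\in S\cap T$ we have $h\in\fq\cO_{T,y}$, and therefore $e(\fq;\cO_{T,y})\le e(\fq;\cO_{T,y}/(h))$. Apply the induction hypothesis to the components of the cycle $\operatorname{div}h$. It bounds the left side of \eqref{eq:zero} by $\operatorname{div}h\cdot L^{\dim T-1}$. This is at most $T\cdot L^{\dim T}$, because $m'H+(m-m')U$ is nef.

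\emph{Step 5: conclusion.} By \eqref{eq:upper} and \eqref{eq:zero}, there are a point $y\in S$ and a component $T$ of $Y$ through $y$ with
\[
e(\fq;\cO_{T,y})\le C_0^n(\ell+mQ)^c.
\]
Let $x=\pi(y)\in W$, and let $\fq'\subseteq\fq$ be generated by $c$ general elements at $x$. Then $\fq'\cO_{T,y}$ is a reduction of $\fq\cO_{T,y}$. As $\dim B\le n-c$, the ideal $\fq'$ defines a complete intersection $F\subseteq X$ of codimension $c$ near $x$.

The number $e(\fq';\cO_{T,y})$ is the intersection multiplicity of the graph of $\pi|_T$ with $\bP^N\times F$ in $\bP^N\times X$. It is at least $\mult_xF$ by \cite[Corollary 12.4]{Fu}. In turn, $\mult_xF$ is the multiplicity of $\fq'$ on a general smooth germ of dimension $c$. By Theorem \ref{thm:local}(1) and inversion of adjunction, it is at least $(c/\lct_x\fq)^c$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
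We may assume that $\epsilon\le1$ is rational. Put $\beta=\epsilon/16000$. In both cases $n\ge C$, so for large $C$ we have $n\ge1/\beta$ and $\sigma+1\le\beta n$. Write $\ell D=\operatorname{div}g$, with $\ell$ chosen so that $m=(1+\epsilon)\ell$ is an integer. Let $\fq$ and $B$ be as in Proposition \ref{prop:bezout}, and let
\[
\Sigma=\Sing X\cup\{x\notin\Sing X:\lct_x\fq<1/(\epsilon\ell)\}.
\]
This is a closed subset of $B$. If $v$ is centered at a closed point outside $\Sigma$, then \eqref{eq:derivative} gives
\[
v(g)-m\,w(v)\le v(\fq)\le\epsilon\ell A(v),
\]
which is the required inequality. It remains to show that $\dim\Sigma\le\epsilon n$. Note that a closed set of dimension $k>\sigma$ contains a closed subvariety of dimension $k-\sigma-1$ disjoint from $\Sing X$.

If $n\ge Cr$, then Lemma \ref{lem:mult}(1) gives $\dim B\le r+\sigma+1\le\epsilon n$.

Suppose that $n\ge C^sd_s$. Lemma \ref{lem:mult}(2) gives $\dim B\le(1-\beta)n$. Put
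\[
Q=\max\{d_s,\sqrt n\}\le n/C^{s/2},\qquad c=\lfloor\beta n/s\rfloor.
\]
For large $C$ we have $c\ge\beta n/(2s)$. Moreover $\nu<s$, so $(\nu+1)c\le\beta n$ and the hypotheses of Proposition \ref{prop:bezout} hold. If $\dim\Sigma>\epsilon n$, then $\Sigma$ contains a closed subvariety of dimension $\nu c$ disjoint from $\Sing X$. As $\ell+mQ\le3\ell Q$, the proposition yields a smooth point $x\in\Sigma$ with
\[
\ell\cdot\lct_x\fq\ge\frac{c}{3Q\,C_0^{n/c}}\ge\frac{\beta}{6s}\Big(\frac{C^{1/2}}{C_0^{2/\beta}}\Big)^s.
\]
For large $C$ the right side exceeds $1/\epsilon$ for all $s\ge1$. This contradicts the definition of $\Sigma$.
\end{proof}

\section{Birational superrigidity and K-stability}\label{sec:proof}

\begin{prop}\label{prop:lct}
There is an absolute constant $t_0>1$ such that the following holds for $C$ large. Let $X$ be as in Theorem \ref{thm:singular}, and let $D\sim_\bQ H$ be effective. Then $(X,\frac34D)$ is klt. If all coefficients of $D$ are at most $\frac12$, then $(X,t_0D)$ is klt.
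\end{prop}

\begin{proof}
Let $\kappa$ be as in Corollary \ref{cor:kappa}. Put $t_1=(\kappa+\frac32)/(\kappa+\frac54)$ and $t_0=\frac12(1+t_1)$. Choose $\epsilon\le1/(8\kappa)$ smaller than the numbers $\gamma$ that Corollary \ref{cor:small} attaches to the pairs $(\frac34,\frac45)$ and $(t_0,t_1)$. Let $\Sigma$ be given by Theorem \ref{thm:estimate}. Recall that a pair is lc at a closed point if all divisors centered at that point have nonnegative log discrepancy.

Let $v$ be centered at a closed point outside $\Sigma$. Then
\[
v(D)\le w(v)+2\epsilon A(v)\le\tfrac54A(v).
\]
So $(X,\frac45D)$ is lc outside $\Sigma$. If the coefficients of $D$ are at most $\frac12$, then Corollary \ref{cor:kappa} also gives
\[
\tfrac32v(D)-A(v)\le\kappa(A(v)-w(v))\le\kappa(A(v)-v(D))+\tfrac14A(v).
\]
That is, $t_1v(D)\le A(v)$, so $(X,t_1D)$ is lc outside $\Sigma$. Both assertions now follow from Corollary \ref{cor:small}.
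\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
For large $C$, the variety $X$ is terminal and factorial of Picard number one. Suppose that it is not birationally superrigid, and take $\cM$ and $v$ as in Theorem \ref{thm:criteria}(1). Let $D=(D_1+D_2)/(2\ell)$ for general $D_1,D_2\in\cM$. Its coefficients are at most $\frac12$, and
\[
v(D)>A(v)-1\ge\tfrac12A(v).
\]
So the center of $v$ lies in the non-klt locus of $(X,tD)$ for some $t<2$. By Lemma \ref{lem:half} it has codimension at least $n/3$. Hence $A(v)\ge n/3$ if the center meets the smooth locus, and $A(v)\ge C$ otherwise. In both cases $A(v)\ge C/3$. For large $C$ this gives $t_0v(D)>A(v)$, contrary to Proposition \ref{prop:lct}.

Thus $X$ is birationally superrigid. It is K-stable by Proposition \ref{prop:lct} and Theorem \ref{thm:criteria}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Cases (1) and (2) are contained in Theorem \ref{thm:singular}. For (3) we follow \cite{Z}. Put $k=2r-1$ and $p=n-k>8r$.

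On a smooth complete intersection of codimension $r$ in $\bP^N$, an effective cycle of class $H^i$ has multiplicity at most $1$ outside a closed set of dimension less than $ir$ \cite[Proposition 2.1]{S1}. The same is true on $X$. Indeed, given the cycle, replace each $x_j$ by a general form of degree $a_j$. As $|H|$ is base point free, $\widetilde X$ is then smooth, and $\pi$ is \'etale over the generic points of the locus where the multiplicity exceeds $1$.

We apply this in two situations. First, for any effective $D\sim_\bQ H$, the pair $(X,D)$ is lc outside a set of dimension at most $k$. Second, let $D=(D_1+D_2)/(2\ell)$ come from a movable system as above. The bound for the cycle $D_1\cdot D_2$ and Theorem \ref{thm:local}(1) on general surface germs show that $(X,2D)$ is lc outside such a set.

By Theorem \ref{thm:criteria}, it suffices to exclude a valuation with $v(D)\ge2A(v)$ in the first situation, and an exceptional one with $v(D)>A(v)-1$ in the second. Suppose that one exists. Let $\cJ=\cJ(X,tD)$, with $t$ slightly less than $1$ and $2$ respectively. Then $v(\cJ)\ge\max\{1,A(v)-1\}$, and the zero set of $\cJ$ has dimension at most $k$. So $A(v)\ge p$, and $\lct_x\cJ\le p/(p-1)$ at a point $x$ of the center of $v$. Theorem \ref{thm:local}(1) and Proposition \ref{prop:colength} give
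\[
\frac{(p-1)^p}{p!}\le\lambda_k(\cJ,x)\le\binom{p+3r}{2r}.
\]
For $p\ge11$ the left side exceeds $2^p$. The right side is at most $(\mathrm e(p+3r)/2r)^{2r}$, which is less than $2^p$ because $p>8r$. For $p=9,10$ we have $r=1$, the left side exceeds $300$, and the right side is at most $78$. In all cases we have a contradiction.
\end{proof}

\end{document}
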